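\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BH{\mathbb H}
\def\CR{\mathcal R}
\def\CT{\mathcal T}
\def\CU{\mathcal U}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Torsion polynomials of highly twisted knots]
{Hyperbolic torsion polynomials \\ of highly twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hyperbolic torsion polynomial determines the genus of every knot obtained by sufficiently twisting the bands of a Seifert surface with a hyperbolic trivalent spine. The genus and the directions of the twists are arbitrary. For a class of spines containing all $3$-edge-connected planar ones we also treat fiberedness. It follows that the conjecture of Dunfield, Friedl and Jackson holds for almost all alternating knots of any given genus.
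\end{abstract}

\maketitle

\section{Introduction}

Lin \cite{Li} and Wada \cite{Wa} attached a twisted Alexander polynomial $\Delta_{K,\rho}(t)$ to a knot $K\subset S^3$ and a linear representation $\rho$ of its group. By theorems of Friedl and Vidussi \cite{FV1,FV2}, these polynomials, taken over all $\rho$, detect whether $K$ is fibered and determine its genus $g(K)$. One would like to know when a single natural representation is enough.

For a hyperbolic knot the obvious candidate is the lift $\rho_0$ of the holonomy to $SL_2(\BC)$ under which a meridian has trace $2$. Dunfield, Friedl and Jackson \cite{DFJ} studied the \emph{hyperbolic torsion polynomial} $\CT_K(t)=\Delta_{K,\rho_0}(t)$. Its degree, meaning the difference between the highest and lowest exponents, is at most $4g(K)-2$, and it is monic when $K$ is fibered \cite{GKM}. They conjectured that
\begin{equation}\label{conj}
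\deg \CT_K=4g(K)-2,\quad\text{and $\CT_K$ is monic only if $K$ is fibered,}
\end{equation}
and checked this numerically up to $15$ crossings.

Morifuji \cite{Mo} proved \eqref{conj} for twist knots. Morifuji and Tran \cite{MT1} proved the first assertion for all hyperbolic double twist knots and the second for many of them, and later treated a family of pretzel knots \cite{MT2}. These proofs use explicit equations for the representations. The most general earlier result is due to Agol and Dunfield \cite{AD}. They proved the first assertion for libroid knots, whose exteriors are cut by minimal genus Seifert surfaces into books of $I$-bundles; $2$-bridge knots are examples. They also exhibited an acylindrical taut sutured manifold with a discrete faithful representation that fails the homological condition behind \eqref{conj}. So beyond books of $I$-bundles one has to use more about $\rho_0$ than discreteness and faithfulness.

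Our aim is to prove the conjecture for generic knots of every genus, using the hyperbolic geometry of the complement. For alternating knots the classical Alexander polynomial determines the genus \cite{Cr,Mu}, but this says nothing directly about $\CT_K$. We obtain the following.

\begin{theorem}\label{thm:alt}
Fix $g\ge1$. Among the alternating knots of genus $g$ with at most $c$ crossings, the proportion of those which are hyperbolic and satisfy both assertions of \eqref{conj} tends to $1$ as $c\to\infty$.
\end{theorem}

This comes from our main theorem, which does not refer to diagrams. Every Seifert surface $F$ of genus $g\geq1$ is a thickening of a trivalent graph $G\subset F$, called a \emph{spine}. It then consists of $4g-2$ disks and $6g-3$ bands. Let $E$ be the set of edges of $G$. For $n=(n_e)\in\BZ^E$, let $F_n$ be obtained by inserting $n_e$ full twists in the band of each edge $e$, and put $K_n=\p F_n$.

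We call $G$ \emph{hyperbolic} if its complement, with open balls around the vertices removed, has a complete hyperbolic metric of finite volume with totally geodesic boundary. This is the usual nondegeneracy condition. By \cite[Corollary 2.5]{HHMP} it holds exactly when $G$ is not the planar theta graph, its exterior has no essential torus, no sphere meets $G$ in one point, and every sphere meeting $G$ in two points cuts off an unknotted arc. A subset of $\BZ^E$ has \emph{density one} if its proportion in $[-c,c]^E$ tends to $1$ as $c\to\infty$.

\begin{theorem}\label{thm:main}
Let $F$ be a Seifert surface of genus $g\ge 1$ with trivalent spine $G$.
\begin{enumerate}
\item If $G$ is hyperbolic, then there is a number $n_0$ with the following property. Whenever $|n_e|\ge n_0$ for all $e$, the knot $K_n$ is hyperbolic of genus $g$ and
$$\deg\CT_{K_n}=4g-2.$$
\item Let $G$ be hyperbolic or the planar theta graph. Suppose that $G$ is $3$-edge-connected and $3$-edge-colorable, and that its exterior is a handlebody. Then for $n$ in a set of density one, $K_n$ is a non-fibered hyperbolic knot of genus $g$, and $\CT_{K_n}$ is non-monic of degree $4g-2$.
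\end{enumerate}
\end{theorem}

\begin{remark}
(1) The exterior of $F_n$ is homeomorphic to that of $G$. It is far from a book of $I$-bundles in general. For example, it is acylindrical with incompressible boundary when $G$ is the theta graph known as Thurston's knotted Y, see \cite{HHMP}.

(2) The classical Alexander polynomial does not satisfy the analogue of Theorem~\ref{thm:main}~(1). For any theta graph, the symmetrized Seifert form of $F_n$ has determinant $pq+qr+rp$, where $(p,q,r)$ runs over all triples of odd integers as $n$ varies. The triples $(-m,2m-1,2m+1)$, with $m$ odd, give arbitrarily highly twisted knots with Alexander polynomial $1$.

(3) Our results concern generic knots and do not settle \eqref{conj} for all knots, or for all alternating knots. The number $n_0$ depends on $F$ and $G$, and we give no estimate for it. We have not proved the fibering assertion for every hyperbolic spine.
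\end{remark}

The main new tool is an inequality for the twisted cohomology of a hyperbolic manifold bounded by thrice-punctured spheres (Proposition~\ref{prop:M}). It is a spinorial counterpart of the contraction property of Thurston's skinning map \cite{Mc}. Its proof adapts Witten's Dirac operator argument for positivity of mass \cite{Wi,Mi}, and is related to the vanishing theorem of \cite{MP}. The rest of the complement is built from regular ideal octahedra, and there we find an inequality in the opposite direction.

In Section 2 we describe a link from which all the $K_n$ are obtained by Dehn filling. In Section 3 we prove the two inequalities. Section 4 relates them to the twisted Alexander polynomial and proves Theorem~\ref{thm:main}~(1). In Section 5 we study how the leading coefficient varies, and prove Theorem~\ref{thm:main}~(2) and Theorem~\ref{thm:alt}.

\section{Augmented links}\label{sec:aug}

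Orient $F$ and let $K=\p F$. Let $Y$ be a regular neighborhood of $F$. For each edge $e$ choose a meridian disk $D_e$ of the handlebody $Y$ which meets $F$ in a cocore of the band of $e$, and let $C_e=\p D_e$. Put
$$X=S^3\setminus\Big(K\cup\bigcup_e C_e\Big),\qquad W=X\setminus F,\qquad M=X\setminus \operatorname{int}Y.$$
Thus $M$ is the manifold in the definition of a hyperbolic graph. Its boundary consists of one thrice-punctured sphere $P_v$ for each vertex $v$.

The following decomposition is familiar from \cite[Appendix]{La} and \cite{CT}. The disks $D_e$ cut $X\cap Y$ into pieces $B_v$, one for each vertex. Each is a ball from which three arcs of $K$ and three boundary circles have been removed. Extend the part of $F$ in this ball to an equatorial disk. This cuts $B_v$ into two ideal octahedra. The faces of each are the triangle $F\cap B_v$, the three other parts of the equatorial disk, halves of three disks $D_e$, and half of $P_v$. The last face is opposite to the first. Let $O_v$ be the octahedron on the positive side of $F$, and let $*_v$ be the center of its face in $P_v$.

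Fix a vertex $v_0$, take $*_{v_0}$ as base point, and join it to each other $*_v$ by a path in $M$. Number the arcs of $K$ in $B_v$ by $j\in\BZ/3$, in the cyclic order given by the orientation of $F$. Write $(v,j)$ for the half-edge between the arcs $j$ and $j+1$. Let $a_{v,j}$ be the meridian which starts at $*_v$, crosses the equatorial disk outside the $j$th arc, and returns through $F$. These three meridians freely generate $\pi_1B_v$. The boundary loops of $P_v$ are
$$x_{v,j}=a_{v,j}a_{v,j+1}^{-1},\qquad x_{v,1}x_{v,2}x_{v,3}=1 .$$
Direct each edge $e$. We always denote its initial half-edge by $(v,j)$ and its terminal half-edge by $(w,k)$, and put $x_e=x_{v,j}$. Let $\tau_e$ be the loop that runs from $*_v$ to $*_w$ along the positive side of the band, inside $Y$.

\begin{lemma}\label{lem:pres}
The group $\pi_1X$ is obtained from $\pi_1M$ by adding the generators $a_{v,j}$, $\tau_e$ and the relations
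\begin{equation}\label{relX}
x_{v,j}=a_{v,j}a_{v,j+1}^{-1},\qquad \tau_ea_{w,k}\tau_e^{-1}=a_{v,j+1},\qquad \tau_ea_{w,k+1}\tau_e^{-1}=a_{v,j}.
\end{equation}
The group $\pi_1W$ is obtained from $\pi_1M$ by adding the generators $\tau_e$ and the relations
\begin{equation}\label{relW}
\tau_ex_{w,k}\tau_e^{-1}=x_{v,j}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Apply van Kampen's theorem to the decomposition along the $P_v$ and the $D_e$. For $W$, note that $B_v\setminus F$ deformation retracts to $P_v$, and that $D_e\cap W$ is an annulus with core $x_e$.
\end{proof}

Let $\Pi\subset\pi_1W$ be the subgroup carried by the positive push-off of $F$. It consists of the words in the $\tau_e^{\pm1}$ read along closed edge paths at $v_0$.

We have $\tau_e=m_eg_e$, where $g_e\in\pi_1M$ passes just outside $C_e$ and $m_e$ is a meridian of $C_e$. The element $x_e$ is the corresponding longitude. With a suitable sign convention for twists, the Dehn filling $m_e=x_e^{n_e}$ turns $X$ into $S^3\setminus K_n$ and $W$ into $S^3\setminus F_n$. Hence $\pi_1(S^3\setminus F_n)$ is a quotient of $\pi_1W$, and $\pi_1M$ maps isomorphically onto it.

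From now on, until Section~\ref{sec:alt}, $G$ is hyperbolic or the planar theta graph. Make all the octahedra regular. Since their dihedral angles are right angles, each $B_v$ is then bounded by four totally geodesic thrice-punctured spheres. Such spheres are rigid, so the $B_v$ and $M$ glue together to give the complete hyperbolic structure of $X$, compare \cite{Ad}. For the planar theta graph $M$ is a product, and we glue the two $P_v$ directly to each other.

Let $\rho_\infty:\pi_1X\to SL_2(\BC)$ denote any of the finitely many lifts of the holonomy for which the meridians of $K$ have trace $2$. The base paths select a lift of $O_v$ to $\BH^3$, which we also call $O_v$. For an edge $e$, the octahedra $O_v$ and $\rho_\infty(\tau_e)O_w$ meet along a face lying over $D_e$.

\begin{lemma}\label{lem:hol}
Under $\rho_\infty$ the following hold.
\begin{enumerate}
\item Each $x_{v,j}$ has trace $-2$.
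\item The triples $(a_{v,1},a_{v,2},a_{v,3})$ for different $v$ are conjugate.
\item There is $U_v\in SL_2(\BC)$ of order $3$, preserving $O_v$ and its face over $P_v$, such that $U_va_{v,j}U_v^{-1}=a_{v,j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $x_{v,j}$ is parabolic. If its trace were $2$, the parabolics $a_{v,j}$ and $a_{v,j+1}$ would have a common fixed point, whereas they fix different vertices of $O_v$. This gives (1). The labeled pieces $B_v$ are isometric by orientation preserving maps, and each has a rotation of order $3$ fixing $*_v$. This gives (2) and (3) up to signs, and the signs agree because all $a_{v,j}$ have trace $2$.
\end{proof}

We use Thurston's Dehn filling theorem \cite{Th,NZ} in the following form. Each $\rho_\infty$ lies in a holomorphic family of representations, parametrized by small $\zeta\in\BC^E$, in which the meridians of $K$ keep trace $2$ and $\tr x_e=-2\cosh(\zeta_e/2)$. The complex length of $m_e$ is a holomorphic function $\xi_e(\zeta)$ vanishing at $0$. If all $|n_e|$ are large, then $K_n$ is hyperbolic, and its lifted holonomy is the member of one of these families with $n_e\zeta_e-\xi_e(\zeta)=2\pi i$ for all $e$. We take $z_e=\zeta_e/(2\pi i+\xi_e(\zeta))$ as local coordinates and write the family as $\rho^z$. Then
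\begin{equation}\label{filling}
\rho^0=\rho_\infty,\quad\text{and the holonomy of $K_n$ is }\rho^{1/n},\quad\text{where } 1/n=(1/n_e)_{e\in E}.
\end{equation}

\section{Affine actions}\label{sec:aff}

A \emph{cocycle} for a representation $\rho:\pi\to SL_2(\BC)$ is a map $u:\pi\to\BC^2$ with $u(xx')=u(x)+\rho(x)u(x')$. Equivalently,
$$x*y=\rho(x)y+u(x)$$
is an affine action of $\pi$ on $\BC^2$. The action has a fixed point exactly when $u$ is a coboundary. An element $x$ with $\tr\rho(x)\ne2$ has the unique fixed point $(1-\rho(x))^{-1}u(x)$. We write $o_{v,j}$ for the fixed point of $x_{v,j}$.

In this section $G$ is hyperbolic and $\rho=\rho_\infty$. We prove the following.

\begin{proposition}\label{prop:vanish}
A cocycle on $\pi_1W$ for $\rho_\infty$ which vanishes on $\Pi$ is zero.
\end{proposition}

A half-space of $\BH^3$ meets $\BC P^1$ in a round disk. There is a unique Hermitian form on $\BC^2$ of determinant $-1$ which is positive exactly on the lines in the open disk. This assignment is $SL_2(\BC)$-equivariant, and complementary half-spaces have opposite forms. Let $h_v$ be the form of the half-space bounded by the face of $O_v$ over $P_v$ and \emph{not} containing $O_v$. This is the side of $M$. Let $q_{v,j}$ be the form of the half-space bounded by the face of $O_v$ dual to the half-edge $(v,j)$ and containing $O_v$. For each edge we have
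\begin{equation}\label{opposite}
q_{v,j}(\rho(\tau_e)y)=-q_{w,k}(y).
\end{equation}

\subsection{The exterior of the graph}

\begin{proposition}\label{prop:M}
Every cocycle $u$ on $\pi_1M$ satisfies
$$\sum_v h_v(o_{v,1}-o_{v,2})\ge0,$$
with equality only if $u$ is a coboundary.
\end{proposition}

Let $V\to X$ be the flat bundle defined by $\rho$, with flat derivative $d$. A point $(z,r)$ of the upper half-space defines the norm $|y|^2=r^{-1}|y_1-zy_2|^2+r|y_2|^2$ on $\BC^2$, equivariantly. So $V$ has a Hermitian metric $\la\ ,\,\ra$, which we take to be linear in the first variable. Define $\gamma:TX\to\operatorname{End}V$ by
$$\xi\la s,s'\ra=\la\gamma(\xi)s,s'\ra\quad\text{for flat local sections }s,s'.$$
For a unit vector $\xi$, the endomorphism $\gamma(\xi)$ is Hermitian with eigenvalues $\pm1$. Its $(-1)$-eigenline is the point of $\BC P^1$ towards which $\xi$ points. Both facts are seen on the vertical geodesic $z=0$. Hence for an orthonormal frame the $\gamma_j=\gamma(e_j)$ are anticommuting involutions. We orient $X$ so that $\gamma_1\gamma_2\gamma_3=i$.

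The connection $\nabla=d+\frac12\gamma$ preserves the metric. Its parallel transport along a geodesic is given by the transvections of $\BH^3$ along that geodesic, so $\nabla\gamma=0$ by equivariance. Thus $D=\sum\gamma_j\nabla_{e_j}$ is elliptic and formally skew-adjoint. Up to a factor $i$, it is the Dirac operator.

For $V$-valued $1$-forms $\alpha=\sum\alpha_je^j$ and $\beta=\sum\beta_je^j$, put
$$\la\alpha\wedge\beta\ra=\sum_{j,k}\la\alpha_j,\beta_k\ra\, e^j\wedge e^k,\qquad
\Gamma\alpha=\sum_j\gamma_j\alpha_j,\qquad
I(\alpha,\beta)=\la\alpha,\beta\ra-\la\Gamma\alpha,\Gamma\beta\ra .$$

\begin{lemma}\label{lem:dirac}
\begin{enumerate}
\item If $\alpha$ and $\beta$ are closed, then $d\big(i\la\alpha\wedge\beta\ra\big)=I(\alpha,\beta)\,\mathrm{vol}$.
\item The sections $\Gamma df$, with $f\in C_c^\infty(X;V)$, are dense in $L^2(X;V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a flat frame only the metric contributes to the derivative, so
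$$d\la\alpha\wedge\beta\ra=\sum_{l,j,k}\la\gamma_l\alpha_j,\beta_k\ra\, e^l\wedge e^j\wedge e^k.$$
For distinct $l,j,k$ we have $i\gamma_l\,e^l\wedge e^j\wedge e^k=-\gamma_k\gamma_j\,\mathrm{vol}$. The claim follows because $-\sum_{j\ne k}\la\gamma_j\alpha_j,\gamma_k\beta_k\ra=I(\alpha,\beta)$.

(2) We have $\Gamma df=Df-\frac32f$. If $\psi\in L^2$ is orthogonal to all these sections, then $D\psi=-\frac32\psi$, and $\psi$ is smooth by ellipticity. For a real compactly supported function $\chi$,
$$0=\re\int_X\la D(\chi\psi),\chi\psi\ra=-\tfrac32\|\chi\psi\|^2+\re\int_X\la\gamma(\operatorname{grad}\chi)\psi,\chi\psi\ra.$$
As $X$ is complete, we can let $\chi$ increase to $1$ with $\sup|\operatorname{grad}\chi|\to0$. Hence $\psi=0$.
\end{proof}

A closed $V$-valued $1$-form has a primitive $\Phi$ on the universal cover. It represents the class of the cocycle $u$ defined by $\Phi(xp)=\rho(x)\Phi(p)+u(x)$. We now choose good representatives on $\p M$, which carries the boundary orientation. They are the Eichler--Shimura forms of weight $3$. We say that a form or section \emph{decays} if, in upper half-space coordinates at each cusp, it is exponentially small in the height $r$ together with its derivatives.

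\begin{lemma}\label{lem:pants}
There is an absolute constant $\kappa>0$ such that the class of $u$ on $P_v$ is represented by a decaying closed form $\omega_v$ with
$$\int_{P_v}i\la\omega_v\wedge\omega_v\ra=\kappa\, h_v(o_{v,1}-o_{v,2}),\qquad
\int_{P_v}\la df\wedge\omega_v\ra=0\quad\text{for all }f\in C_c^\infty(X;V).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hol}~(1) we may conjugate so that
$$\rho(x_{v,1})=-\begin{pmatrix}1&2\\0&1\end{pmatrix}^{\pm1},\qquad
\rho(x_{v,2})=-\begin{pmatrix}1&0\\-2&1\end{pmatrix}^{\pm1},\qquad h_v(y)=2\im(y_1\bar y_2).$$
Here the exponent is chosen, using conjugation by $\diag(i,-i)$, so that $M$ lies on the side of the upper half-plane. The surface $P_v$ lifts to the plane over $\BR$. We parametrize this plane by the endpoint $z$, $\im z>0$, of the normal ray pointing into $M$. The opposite ray ends at $\bar z$. Let $\nu$ be the outward unit normal and $V_\pm$ the $(\pm1)$-eigenline of $\gamma(\nu)$. Then $s=(z,1)^T$ spans $V_+$ and $\bar s$ spans $V_-$.

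Let $\eta$ be the Dedekind eta function. Then $\eta^6$ is a cusp form of weight $3$ for $SL_2(\BZ)$ with a character. Since $\eta^6(z+2)=-\eta^6(z)$, this character is trivial on $\rho(x_{v,1})$, and hence on its conjugate $\rho(x_{v,2})$. Therefore
$$\omega=\eta^6(z)\,s\,dz$$
and its complex conjugate $\bar\omega$ are decaying closed $V$-valued forms on $P_v$. They take values in $V_+$ and $V_-$ respectively, so $\la\omega\wedge\bar\omega\ra=0$.

Let $(e_1,e_2,\nu)$ be a positive frame. As $P_v$ is totally geodesic, $\nabla$ preserves $V_\pm$ along it. Also $\gamma_2s=\gamma_2\gamma_3s=i\gamma_1s$. Hence
$$ds\equiv-\tfrac12(e^1+ie^2)\,\gamma_1s\pmod{V_+}.$$
So $dz$ is a multiple of $e^1+ie^2$, and $\kappa_0=\int i\la\omega\wedge\omega\ra$ is positive. Since $|\bar s|=|s|$, we have $\int i\la\bar\omega\wedge\bar\omega\ra=-\kappa_0$.

A class in $H^1(P_v;V)$ is determined by the vector $o_{v,1}-o_{v,2}$, which depends linearly on it. For the class of $\omega$ the two fixed points are the limits of a primitive at the cusps $\infty$ and $0$. So this vector is
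$$p=\int_0^{i\infty}\omega=(-\Lambda_2,\ i\Lambda_1)^T,\qquad \Lambda_m=\int_0^\infty\eta^6(ir)\,r^{m-1}dr>0 .$$
For $\bar\omega$ it is $\bar p$. The vectors $p,\bar p$ are $h_v$-orthogonal, and $h_v(p)=-h_v(\bar p)=2\Lambda_1\Lambda_2$. For the given $u$, write $o_{v,1}-o_{v,2}=bp+b'\bar p$ and put $\omega_v=b\omega+b'\bar\omega$. Both sides of the first formula equal $\kappa_0(|b|^2-|b'|^2)$ if $\kappa=\kappa_0/(2\Lambda_1\Lambda_2)$.

Finally, the pairing $\la\,\cdot\,,\gamma(\nu)\,\cdot\,\ra$ is flat along $P_v$, because $\gamma(\nu)$ anticommutes with $\gamma_1$ and $\gamma_2$. Since $\gamma(\nu)\omega=\omega$, we get $\la df\wedge\omega\ra=d\la f,\omega\ra$. The same holds for $\bar\omega$, as $\gamma(\nu)\bar\omega=-\bar\omega$. Stokes' theorem gives the second formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
We first find a decaying closed form $\alpha$ on $M$ which represents $u$ and restricts to $\omega_v$ on each $P_v$. A cusp of $M$ is the quotient of a region $0\le\im z\le b$, $r\ge r_0$ by a real translation. On each of its two walls the prescribed form is the derivative of a decaying section, obtained by integrating from infinity. Interpolating linearly in $\im z$ gives a decaying section $\phi$ over the cusp.

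Let $\alpha'$ be any closed form representing $u$. The monodromy of a cusp has trace $-2$, so $V$ has no cohomology on the cusps or their walls. Thus $\alpha'-d\phi=d\phi'$ on the cusps. We also have $\alpha'-\omega_v=d\phi''$ on $P_v$. On each wall $\phi'-\phi''$ is flat, hence zero. After shrinking the cusps, $\phi'$ and $\phi''$ therefore have a common smooth extension to $M$. Subtracting its derivative from $\alpha'$ gives $\alpha$.

Put $Q=\kappa\sum_vh_v(o_{v,1}-o_{v,2})$. For $f\in C_c^\infty(X;V)$, Stokes' theorem and Lemmas~\ref{lem:dirac}~(1) and \ref{lem:pants} give
$$\int_MI(\alpha,\alpha)=Q,\qquad\int_MI(df,\alpha)=0,\qquad\int_XI(df,df)=0.$$
The cusps contribute nothing because $\alpha$ decays. Extend $\alpha$ by zero to an $L^2$ form on $X$ and put $\beta=\alpha+df$. Then
$$Q=\int_XI(\beta,\beta)=\|\beta\|^2-\|\Gamma\beta\|^2 .$$
By Lemma~\ref{lem:dirac}~(2) there are $f_m$ such that $\beta_m=\alpha+df_m$ satisfies $\|\Gamma\beta_m\|\to0$. Hence $Q=\lim\|\beta_m\|^2\ge0$.

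If $Q=0$, then $\alpha$ is an $L^2$ limit of exact forms on $M$. So it pairs to zero with every compactly supported closed $V^*$-valued $2$-form on the interior of $M$. By Poincar\'e duality its class is zero.
\end{proof}

\subsection{The octahedra}

\begin{lemma}\label{lem:oct}
For every cocycle $u$ on $\pi_1P_v$ and every $p\in\BC^2$,
$$\sum_{j=1}^3q_{v,j}(o_{v,j}-p)\ \ge\ h_v(o_{v,1}-o_{v,2}).$$
If equality holds, then $p=\frac13(o_{v,1}+o_{v,2}+o_{v,3})$.
\end{lemma}

\begin{proof}
We omit $v$ and $\rho$ from the notation. The relation $x_1x_2x_3=1$ gives
$$(1-x_1)o_1+x_1(1-x_2)o_2+x_1x_2(1-x_3)o_3=0.$$
The solutions form a $4$-dimensional space containing the constant triples. Since $(x_1U)^3=x_1x_2x_3=1$ and $x_1U\neq1$, we have $1+x_1U+(x_1U)^2=0$. For $o_j=U^{j-1}y$ the left side above is $(1+x_1U+(x_1U)^2)(1-x_1)y$, so these triples are solutions too. As $U$ has no fixed vector, every solution has the form
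$$o_j=o+U^{j-1}y\qquad(o,y\in\BC^2).$$
Since $1+U+U^2=0$, the point $o$ is the mean of the $o_j$. The form $h$ is $U$-invariant and $q_j=q_1\circ U^{1-j}$. Using $1+U+U^2=0$ again, we obtain
\begin{equation}\label{split}
h(o_1-o_2)=3h(y),\qquad \sum_jq_j(o_j-p)=3q_1(y)+\sum_jq_j(o-p).
\end{equation}

Place the octahedron so that its face over $F$ has vertices $\infty,0,1$, and its face over $P_v$ has vertices $i,\frac{1+i}2,1+i$. The circle through the last three points is $|z-\frac12-i|=\frac12$, and $M$ lies on its inner side. The three faces over the disks $D_e$ lie above $\re z=0$, $|z-\frac12|=\frac12$ and $\re z=1$. So the forms $q_j$ are
$$2\re(y_1\bar y_2),\qquad 2|y_1|^2-2\re(y_1\bar y_2),\qquad 2|y_2|^2-2\re(y_1\bar y_2),$$
and we may assume that $q_1$ is the first. Their sum is positive definite. Moreover
$$h(y)=2\re(y_1\bar y_2)-2|y_1-iy_2|^2\le q_1(y).$$
Both assertions now follow from \eqref{split}.
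\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
The group $\Pi$ fixes $0$ in the affine action. Transporting $0$ along edge paths therefore gives points $p_v$ with $p_{v_0}=0$ and $\tau_e*p_w=p_v$ for every edge. By \eqref{relW} we also have $\tau_e*o_{w,k}=o_{v,j}$. Hence
$$o_{v,j}-p_v=\rho(\tau_e)(o_{w,k}-p_w).$$
By \eqref{opposite}, the two halves of each edge cancel in the first sum below. Lemma~\ref{lem:oct} and Proposition~\ref{prop:M} then give
$$0=\sum_{v,j}q_{v,j}(o_{v,j}-p_v)\ \ge\ \sum_vh_v(o_{v,1}-o_{v,2})\ \ge\ 0.$$
So equality holds in both. By Proposition~\ref{prop:M}, $\pi_1M$ fixes a point $o$, and all $o_{v,j}$ equal $o$. By Lemma~\ref{lem:oct}, all $p_v$ equal $o$, so $o=0$. Thus $\pi_1M$ and all the $\tau_e$ fix $0$. They generate $\pi_1W$, so $u=0$.
\end{proof}

\section{Twisted Alexander polynomials}

\subsection{The extreme coefficients}
We recall the standard link between twisted Alexander polynomials and Seifert surfaces, compare \cite{Li,FK,AD}. Let $S$ be a Seifert surface of genus $g$ for a knot $L$. The exterior of $S$ has Euler characteristic $1-2g$, so it is simple homotopy equivalent to the $2$-complex of a presentation
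$$\la y_1,\dots,y_m\mid r_1,\dots,r_{m-2g}\ra.$$
Let $w_1^\pm,\dots,w_{2g}^\pm$ be the two push-offs of a free basis of $\pi_1S$. Adding a meridian $\mu$ and the relations $w_i^+=\mu w_i^-\mu^{-1}$ gives a $2$-complex simple homotopy equivalent to the exterior of $L$.

Let $\rho$ be a representation of the knot group in $SL_2(\BC)$. Wada's invariant is the Reidemeister torsion of the exterior \cite{Ki}, so it can be computed from this complex. Up to a factor $\pm t^l$,
\begin{equation}\label{wada}
\Delta_{L,\rho}(t)=\frac1{\det(1-t\rho(\mu))}
\det\begin{pmatrix}\rho(\p r_i/\p y_j)\\ \rho(\p w_i^+/\p y_j)-t\rho(\mu)\rho(\p w_i^-/\p y_j)\end{pmatrix},
\end{equation}
where $\p$ is the Fox derivative. Consider the $2m\times2m$ matrices
$$J_\pm=\begin{pmatrix}\rho(\p r_i/\p y_j)\\ \rho(\p w_i^\pm/\p y_j)\end{pmatrix}.$$

\begin{lemma}\label{lem:coef}
The kernel of $J_\pm$ is the space of cocycles on $\pi_1(S^3\setminus S)$ which vanish on all $w_i^\pm$. If $J_+$ and $J_-$ are invertible, then $g(L)=g$, $\deg\Delta_{L,\rho}=4g-2$, and the two extreme coefficients of $\Delta_{L,\rho}$ are $\det J_+$ and $\det J_-$ up to sign.
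\end{lemma}

\begin{proof}
A cocycle on a free group satisfies $u(w)=\sum_j\rho(\p w/\p y_j)u(y_j)$, which gives the first assertion. The numerator of \eqref{wada} is $\det J_++\dots+(\det J_-)t^{4g}$, and the denominator is $1-\tr\rho(\mu)\,t+t^2$. This gives the degree and the coefficients. The same formula for a surface of minimal genus gives $\deg\Delta_{L,\rho}\le4g(L)-2$, so $g(L)=g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (1)}
When all $|n_e|$ are large, $K_n$ is hyperbolic. Form $J_\pm$ for $S=F_n$ and the holonomy of $K_n$. By Lemma~\ref{lem:coef} it suffices to show that both are invertible. Reversing the orientation of $F$ exchanges them, so we consider only $J_+$.

Suppose that $J_+$ is singular along a sequence with $\min_e|n_e|\to\infty$. Passing to a subsequence, we may assume that the holonomies $\rho^{1/n}$ in \eqref{filling} belong to one family, so that they converge to $\rho_\infty$. A nonzero element of $\ker J_+$ pulls back to a nonzero cocycle $u_n$ on $\pi_1W$ for $\rho^{1/n}$ which vanishes on $\Pi$. Scale $u_n$ so that its values on a fixed finite generating set have maximal norm $1$. A subsequence converges to a nonzero cocycle for $\rho_\infty$ which vanishes on $\Pi$. This contradicts Proposition~\ref{prop:vanish}. \qed

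\section{The fibering problem}

In Sections~\ref{sec:par}--\ref{sec:pf2} the graph $G$ is as in Theorem~\ref{thm:main} (2), and $y_1,\dots,y_{2g}$ is a free basis of $\pi_1M$. We extend $\det J_+$ to a holomorphic function on a space of representations of $\pi_1X$, and show that it is unbounded on the component containing $\rho_\infty$.

\subsection{Parabolic representations}\label{sec:par}
Let $\CU\subset SL_2(\BC)^{2g}$ be the set of representations of $\pi_1M$ which are irreducible on every $\pi_1P_v$ and have $\tr x_e\ne2$ for all $e$. It is Zariski open. Let $\CR$ be the set of representations of $\pi_1X$ which restrict to a point of $\CU$ and give the meridians of $K$ trace $2$. It contains $\rho_\infty$. For $\rho\in\CR$ write
$$\rho(a_{v,j})=1+N_{v,j},\qquad \theta_v=\tr(N_{v,1}N_{v,2}N_{v,3}).$$
The matrices $N_{v,j}$ are nilpotent.

\begin{lemma}\label{lem:cover}
Restriction $\CR\to\CU$ is a finite covering map with holomorphic local sections, and $\theta_v^2=\prod_j(\tr x_{v,j}-2)$.
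\end{lemma}

\begin{proof}
Fix a point of $\CU$ and a vertex, which we omit from the notation. By \eqref{relX}, an extension to $\pi_1B_v$ is a nilpotent matrix $N_2$ with
\begin{equation}\label{line}
\tr(x_1N_2)=2-\tr x_1,\qquad\tr(x_2^{-1}N_2)=2-\tr x_2 .
\end{equation}
As $x_1$ and $x_2$ do not commute, these equations define a line in $\mathfrak{sl}_2(\BC)$. It misses $0$, so it meets the nilpotent cone in at most two points.

Choose square roots $c_j$ of $\tr x_j-2$ and vectors $s_j$ with $\det(s_j,s_{j+1})=c_j$. The nilpotent matrices $N_j=\det(s_j,\cdot\,)s_j$ satisfy
$$\tr\big((1+N_j)(1+N_{j+1})^{-1}\big)=2+c_j^2,\qquad\tr(N_1N_2N_3)=c_1c_2c_3.$$
An irreducible representation of $\pi_1P_v$ is determined up to conjugacy by its three boundary traces. So a conjugate of this triple is an extension. Both signs of $c_1c_2c_3$ occur. Hence there are exactly two extensions, they are simple solutions, and they depend holomorphically on the point of $\CU$.

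Given the extensions at all vertices, the pairs $(a_{w,k},a_{w,k+1})$ and $(a_{v,j+1},a_{v,j})$ are irreducible and have the same character, because $\tr x_{w,k}=\tr x_{v,j}\ne2$. So \eqref{relX} has a solution $\tau_e$, unique up to sign and locally holomorphic.
\end{proof}

Let $\widetilde\CU\to\CU$ be the covering whose points are representations together with a square root $c_e$ of $\tr x_e-2$ for each edge. Let $\CR_0$ be the component of $\CR$ containing $\rho_\infty$.

\begin{lemma}\label{lem:conn}
For every point of $\widetilde\CU$, the underlying representation has an extension in $\CR_0$ with $\theta_v=\prod_{e\ni v}c_e$ for all $v$.
\end{lemma}

\begin{proof}
We first show that $\widetilde\CU$ is connected. By Kummer theory it suffices to show that no product of distinct functions $\tr x_e-2$ is a square on $SL_2(\BC)^{2g}$. Near the trivial representation use coordinates $y_i\mapsto\exp A(y_i)$, where $A:\pi_1M\to\mathfrak{sl}_2(\BC)$ is an additive homomorphism. The lowest order term of $\tr x_e-2=-\det(x_e-1)$ is $-\det A(x_e)$. For $e\ne e'$ there is a cycle of $G$ containing $e$ but not $e'$, since $G$ is $3$-edge-connected. Linking numbers with such cycles show that the quadratic forms $\det A(x_e)$ are nonzero and pairwise non-proportional. They have rank $3$, so they are irreducible, and no product of distinct ones is a square.

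By Lemmas~\ref{lem:hol} and \ref{lem:cover}, at $\rho_\infty$ all $\theta_v$ have the same value $\pm8i$. So the required equations hold there, either with all $c_e=2i$ or with all $c_e=-2i$. Join this point of $\widetilde\CU$ to the given one by a path, and lift its projection to $\CR$. The ratio $\theta_v/\prod_{e\ni v}c_e$ is continuous with values $\pm1$, so it stays equal to $1$.
\end{proof}

\subsection{The leading coefficient}
Let $\rho\in\CR$. By \eqref{relW}, a cocycle $u$ on $\pi_1M$ has a unique extension to $\pi_1W$, given by
\begin{equation}\label{ext}
u(\tau_e)=o_{v,j}-\rho(\tau_e)o_{w,k}.
\end{equation}
Let $w_1^+,\dots,w_{2g}^+\in\Pi$ be the push-offs of a free basis of $\pi_1F$. Define
$$J(\rho):(\BC^2)^{2g}\to(\BC^2)^{2g},\quad (u(y_i))_i\mapsto(u(w_i^+))_i,\qquad \ell(\rho)=\det J(\rho).$$
The function $\ell$ is holomorphic on $\CR$ and invariant under conjugation. If $\rho$ factors through the group of $K_n$, then $J(\rho)$ is the matrix $J_+$ of $F_n$, by uniqueness of the extension.

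\begin{proposition}\label{prop:pole}
The function $\ell$ is unbounded on $\CR_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a degeneration.} Identify $\mathfrak{su}(2)$, with the quadratic form $\det$, with Euclidean $\BR^3$. Color the edges of $G$ with three colors. Deleting one color leaves disjoint cycles, which we orient. Linking numbers with the three resulting $1$-cycles, divided by $\sqrt2$, define a homomorphism $A:\pi_1M\to\BR^3$. Each $A_{v,j}=A(x_{v,j})$ is a unit vector, and
\begin{equation}\label{flow}
A_{v,1}+A_{v,2}+A_{v,3}=0,\qquad A_{w,k}=-A_{v,j}.
\end{equation}
For small $\ve>0$, the representation $y_i\mapsto\exp(\ve A(y_i))$ sends $x_{v,j}$ to $1+\ve A_{v,j}+O(\ve^2)$. It is unitary and non-abelian on each $\pi_1P_v$, so it lies in $\CU$. Choose $c_e=i\ve+O(\ve^2)$ for all $e$, and let $\rho_\ve\in\CR_0$ be an extension given by Lemma~\ref{lem:conn}.

\emph{Step 2: the limit at a vertex.} Substitute $N_{v,j}=\ve L_{v,j}$ in \eqref{line} and divide by $\ve^2$. The equations converge to the conditions that the $L_{v,j}$ are nilpotent and $L_{v,j}-L_{v,j+1}=A_{v,j}$. Let $Z_{v,j}\in\BR^3$ be the vertices of the equilateral triangle centered at $0$ with $Z_{v,j}-Z_{v,j+1}=A_{v,j}$. The solutions of the limit system are
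$$L_{v,j}=Z_{v,j}+\tfrac{i}{\sqrt3}\,\nu_v,$$
where $\nu_v$ is one of the two unit normals of the triangle. They are distinct, hence simple, so they are the limits of the two solutions for $\ve>0$. They have opposite values of $\tr(L_{v,1}L_{v,2}L_{v,3})$. For $\rho_\ve$ the limiting value is $i^3$ at every vertex, and from now on $L_{v,j}$ denotes this limit. Since $SU(2)$ acts transitively on ordered unit equilateral triangles centered at $0$, all the triples $(L_{v,j},L_{v,j+1},L_{v,j+2})$ are conjugate under $SU(2)$.

Take an orthonormal basis of $\BC^2$ in which $A_{v,j}=\diag(i,-i)$. Then $L_{v,j}$ and $L_{v,j+1}$ have the same off-diagonal part $\frac12(Z_{v,j}+Z_{v,j+1})+\frac i{\sqrt3}\nu_v$. Let $b$ and $b'$ be the absolute values of its upper and lower entries. They do not depend on $(v,j)$. The vector $\frac12(Z_{v,j}+Z_{v,j+1})$ has length $\frac1{2\sqrt3}$ and is orthogonal to $\nu_v$. So $b$ and $b'$ are the numbers $\frac1{\sqrt3}\pm\frac1{2\sqrt3}$ in some order. In particular $b\ne b'$.

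\emph{Step 3: the limit at an edge.} The pairs $(L_{v,j},L_{v,j+1})$ are irreducible. Hence by \eqref{relX} and Schur's lemma the matrices $\rho_\ve(\tau_e)$ stay bounded. Along a sequence $\ve\to0$ they converge to matrices $T_e$ conjugating $(L_{w,k},L_{w,k+1})$ to $(L_{v,j+1},L_{v,j})$. By \eqref{flow}, $T_e$ commutes with $A_{v,j}$, so $T_e=\diag(r,r^{-1})$ in the basis above. The basis adapted to $(w,k)$ is this basis in the opposite order. So the upper entry of $L_{w,k}$ in the present basis has absolute value $b'$, and $|r|^2=b/b'$.

Let $H_{v,j}(y)=\la-iA_{v,j}y,y\ra$, where the inner product is now the standard one on $\BC^2$. In the same basis,
\begin{equation}\label{definite}
H_{v,j}(T_ey)+H_{w,k}(y)=\Big(\frac b{b'}-1\Big)|y_1|^2+\Big(1-\frac{b'}b\Big)|y_2|^2 .
\end{equation}
This form is definite, and its sign is the same for all edges.

\emph{Step 4: the limit of $\ve J(\rho_\ve)$.} Identify $(\BC^2)^{2g}$ with the space of homomorphisms $\varphi:\pi_1M\to\BC^2$. Let $u_\ve$ be the cocycle for $\rho_\ve$ with $u_\ve(y_i)=\varphi(y_i)$. Then $u_\ve\to\varphi$ on $\pi_1M$. So $\ve o_{v,j}$ and $\ve o_{w,k}$ both converge to
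$$o_e=-A(x_e)^{-1}\varphi(x_e).$$
By \eqref{ext}, $\ve u_\ve(\tau_e)\to(1-T_e)o_e$. Hence $\ve J(\rho_\ve)$ converges to a linear map $J_0$. The components of $J_0\varphi$ are the images of $0$ under the words $w_i^+$, with $\tau_e$ acting by $y\mapsto o_e+T_e(y-o_e)$.

Suppose $J_0\varphi=0$. As in the proof of Proposition~\ref{prop:vanish}, there are points $p_v$ with $p_{v_0}=0$ and $p_v-o_e=T_e(p_w-o_e)$. Writing $e$ for the edge containing the half-edge $(v,j)$, we have
$$\sum_{v,j}H_{v,j}(p_v-o_e)=\sum_{v,j}H_{v,j}(p_v)-2\re\sum_{v,j}\la i\varphi(x_{v,j}),p_v\ra+\sum_{v,j}H_{v,j}(o_e).$$
The first two sums on the right vanish vertex by vertex, since $x_{v,1}x_{v,2}x_{v,3}=1$. The third vanishes edge by edge, by \eqref{flow}. The left side is the sum of the definite forms \eqref{definite} evaluated at $p_w-o_e$. Hence $p_w=o_e=p_v$ for every edge, and all these points are $0$. So $\varphi(x_e)=0$ for all $e$. The $x_e$ generate $H_1(M)$, so $\varphi=0$.

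Therefore $\ve^{4g}\ell(\rho_\ve)\to\det J_0\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (2)}\label{sec:pf2}
Consider one of the families $\rho^z$ in \eqref{filling}. The map $(B,z)\mapsto B\rho^zB^{-1}$, for $B\in SL_2(\BC)$ and small $z$, takes values in $\CR_0$. Its source and target are complex manifolds of dimension $6g$. Its fibers are finite, since the traces of the $x_e$ determine each $\zeta_e$ up to sign and $\rho^z$ is irreducible. So the map is open. By Proposition~\ref{prop:pole} and the identity theorem, $\ell(\rho^z)$ is a non-constant function of $z$.

Let $\Psi(z)$ be the product of the functions $\ell(\rho^z)(\ell(\rho^z)^2-1)$ over the finitely many families and the two orientations of $F$. It is a nonzero holomorphic germ at $0\in\BC^E$. Suppose that all $|n_e|$ are large and $\Psi(1/n)\ne0$. Then $K_n$ is hyperbolic and $\det J_\pm\notin\{0,1,-1\}$. By Lemma~\ref{lem:coef}, $K_n$ has genus $g$ and $\CT_{K_n}$ is non-monic of degree $4g-2$. By \cite{GKM}, $K_n$ is not fibered.

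It remains to see that such $n$ have density one. Let $\Psi_d$ be the lowest nonzero homogeneous part of $\Psi$, of degree $d$. The set of $s\in(-1,1)^E$ with all $s_e\ne0$ and $\Psi_d(1/s)\ne0$ is open and has full measure. Let $\Omega$ be a finite union of closed boxes in this set. As $c\to\infty$, we have $c^d\Psi(1/(cs))\to\Psi_d(1/s)$ uniformly on $\Omega$. So for large $c$, every lattice point $n\in c\,\Omega$ has large coordinates and satisfies $\Psi(1/n)\ne0$. The measure of $\Omega$ can be taken arbitrarily close to that of the cube. \qed

\subsection{Proof of Theorem~\ref{thm:alt}}\label{sec:alt}
The reduction to planar trivalent graphs follows Stoimenow and Vdovina \cite{SV}. They proved that for $g>1$ the number of alternating knots of genus $g$ and crossing number $c$ has order $c^{6g-4}$. So the number with at most $c$ crossings is at least a positive multiple of $c^{6g-3}$ for large $c$. This also holds for $g=1$, because the pretzel knots $P(p,q,r)$ with odd $3\le p\le q\le r$ are distinguished by their double branched covers. It thus suffices to show that there are $o(c^{6g-3})$ exceptions.

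Take a reduced alternating diagram on $S^2$ of a knot of genus $g$. It realizes the crossing number \cite[Chapter 5]{Lk}, and Seifert's algorithm gives a surface of genus $g$ \cite{Cr,Mu}. The Seifert graph, which has a vertex for each Seifert circle and an edge for each crossing, therefore has first Betti number $2g$. Since the diagram is reduced, this graph has no bridge, and no Seifert circle has exactly one crossing on one of its sides. So a circle of valence $2$ or $3$ bounds a region of the diagram, and chains of circles of valence $2$ form twisted bands.

Suppress the vertices of valence $2$. The resulting graph $G$ has at most $6g-3$ edges, with equality exactly when it is trivalent. Removing full twists from the bands leaves a diagram with at most $12g-6$ crossings. Hence our knots lie in finitely many families, each with one twisting parameter for each edge of its graph. A family whose graph is not trivalent contributes $O(c^{6g-4})$ knots with at most $c$ crossings.

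In the other families $G$ is a planar trivalent spine of a Seifert surface $F$, and the knots are among the $K_n$ with $n\in[-c,c]^E$. If two edges disconnect $G$, then a sphere meets $F$ only in the cocores of their bands. A full rotation of one side of this sphere moves a full twist from one band to the other. Such a family also contributes $O(c^{6g-4})$ knots.

There remain the families where $G$ is planar and $3$-edge-connected. Then the exterior of $G$ is a handlebody, and $G$ is $3$-edge-colorable by the four color theorem \cite{AH}. No sphere meets $G$ in one point. A sphere meeting it in two points cuts off an arc of an edge, and this arc is unknotted because it lies on a planar cycle. So $G$ is hyperbolic or the planar theta graph. By Theorem~\ref{thm:main}~(2), each of these families contains $o(c^{6g-3})$ exceptions. \qed

\end{document}
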